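\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\K}{\mathbf K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fe}{\mathfrak e}
\newcommand{\sfs}{\mathsf s}
\newcommand{\sff}{\mathsf f}
\newcommand{\sfc}{\mathsf c}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bff}{\mathbf f}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
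\newcommand{\ra}{\rangle}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\Cl}{\mathbf{Cl}}
\newcommand{\Cov}{\operatorname{Cov}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Finite connections and truncated correlations in 2D]{Finite Connections and Truncated Correlations for Supercritical Random-Cluster Models in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain a complete asymptotic expansion, uniform in the direction, for the probability that two distant vertices lie in the same finite cluster of the random-cluster model on $\Z^2$. It holds for every $q\ge1$ and every supercritical parameter, and its leading term is $\psi_0(x/|x|)\,|x|^{-2}e^{-2\tau(x)}$. For Bernoulli percolation we prove the same for the full truncated two-point function. For low temperature Potts models with $q\ge5$ we show that the latter function decays along the axes at a strictly smaller rate.
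\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Results}

The exact solution of the planar Ising model \cite{MW} shows that, in a pure phase below the critical temperature,
\begin{equation}\label{eq:Ising}
\la\sigma_0;\sigma_x\ra=\frac{\psi(n_x)}{|x|^2}\,e^{-2\tau(x)}\,(1+o(1)).
\end{equation}
Here $\tau$ is the surface tension, $n_x=x/|x|$ and $\psi>0$. The usual Ornstein--Zernike prefactor would be $|x|^{-1/2}$. We examine what remains of \eqref{eq:Ising} for the other planar random-cluster models.

Fix $q\ge1$ and $0<p<p_c=\sqrt q/(1+\sqrt q)$. Let $\PP$ be the random-cluster measure on $\Z^2$ with these parameters, and let
\[
\tau(x)=-\lim_{n\to\infty}\tfrac1n\log\PP(0\lra\lfloor nx\rfloor).
\]
The dual lattice has vertices $x^*=x+(\frac12,\frac12)$, and a dual bond is open when the bond it crosses is closed. The dual configuration is the random-cluster model with parameters $q$ and $p^*$, where $pp^*=q(1-p)(1-p^*)$. Every $p^*\in(p_c,1)$ arises in this way \cite{BD,G}, and $\tau$ is the surface tension of the dual model. The finite connection function is
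\[
g(x)=\PP\bigl(0^*\lra x^*,\ \text{the dual cluster of $0^*$ is finite}\bigr).
\]

\begin{bigthm}\label{thm:A}
For every $q\ge1$ and every $p^*\in(p_c,1)$ there are real analytic functions $\psi_0,\psi_1,\dots$ on $\mathbb S^1$, with $\psi_0>0$, such that for every $m\ge1$, uniformly as $|x|\to\infty$,
\begin{equation}\label{eq:main}
g(x)=\frac{e^{-2\tau(x)}}{|x|^2}\Bigl(\,\sum_{k=0}^{m-1}\frac{\psi_k(n_x)}{|x|^k}+O(|x|^{-m})\Bigr).
\end{equation}
\end{bigthm}

The rate $2\tau$ goes back to \cite{CCGKS} for $q=1$ and to \cite{BC} for general $q$. Campanino, Ioffe and Louidor \cite{CIL} obtained the leading term of \eqref{eq:main} for $q=1$ along an axis, and indicated that their method adapts to other directions. For $q\ge1$, D'Alimonte \cite{D} determined $g$ along an axis up to multiplicative constants. In dimensions $d\ge3$ the prefactor is the Ornstein--Zernike one; for Bernoulli percolation this was recently proved in the whole supercritical phase \cite{AK,FH}.

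The literal counterpart of the left side of \eqref{eq:Ising} is not $g$ but
\begin{equation}\label{eq:T}
\cT(x)=\PP(0^*\lra x^*)-\PP(0^*\lra\infty)^2=g(x)+\Cov\bigl(\mathbf 1_{0^*\lra\infty},\mathbf 1_{x^*\lra\infty}\bigr).
\end{equation}
By the FKG inequality, $\cT\ge g$. For integer $q\ge2$, let $\mu$ be the Potts measure with boundary colour $1$ at inverse temperature $-\log(1-p^*)$. Then
\[
\mu(\sigma_0=\sigma_x)-\sum_a\mu(\sigma_0=a)^2=(1-1/q)\,\cT(x).
\]
For $q\ge3$ the covariance function of the transverse field $\mathbf 1_{\sigma_x=2}-\mathbf 1_{\sigma_x=3}$ is $2g/q$; see \cite{BC}. So Theorem~\ref{thm:A} settles the transverse correlations of all planar Potts models below the critical temperature. One may ask whether $\cT$ also obeys \eqref{eq:Ising} for every $q$. It does for percolation, but not in general.

\begin{bigthm}\label{thm:B}
For $q=1$ and every $p^*\in(\frac12,1)$, the function $\cT$ has an expansion of the form \eqref{eq:main}, with real analytic coefficients and a positive leading coefficient.
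\end{bigthm}

\begin{bigthm}\label{thm:C}
Let $q\ge5$ be an integer. For every $p^*$ close enough to $1$ there are $c,\delta>0$ such that
\[
\cT(Ne_1)\ge c\,e^{-(2\tau(e_1)-\delta)N}\qquad\text{for all }N\ge1.
\]
\end{bigthm}

In physical terms, two interfaces form a bound state. Such states are predicted for $3<q\le4$ in the scaling limit \cite{CZ}. We do not determine the asymptotics of $\cT$ for $q>1$. Nor are our estimates uniform as $p\to p_c$, in contrast with the subcritical estimates of \cite{DM}.

\subsubsection*{Effective random walk picture}
As in \cite{CIL}, a long finite dual cluster is enclosed by two strands of a subcritical cluster. We cut the strands along common vertical lines into pieces whose weights multiply exactly. The distance between the strands then evolves according to a nonnegative kernel $K$ on $\N=\{1,2,\dots\}$. By the method of images, $K$ is a localized perturbation of a kernel whose Green function is explicit and has a square root singularity. The perturbation need not be small and need not have a sign. However, a comparison with two independent clusters shows that the Green function of $K$ stays finite up to the singularity. This single bound forces the singularity to keep its type, and \eqref{eq:main} follows by Fourier inversion. It takes the place of the fluctuation identities and repulsion estimates of \cite{CIL,D}.

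Several ingredients are borrowed. Cone points, the surcharge function and the form of the mass gap come from \cite{CI,CIV}. Comparisons of distinct clusters with independent ones are used in \cite{BC,D}. The device that removes the memory of the weights is adapted from Ott and Velenik \cite{OV}. Threshold expansions of resolvents are classical in scattering theory \cite{JK}, and the particle picture of the prefactor is that of Bricmont and Fr\"ohlich \cite{BF}.

\subsubsection*{Organization of the paper}
Section~\ref{sec:geometry} decomposes finite connections, reduces Theorem~\ref{thm:A} to two analytic statements, and proves the mass gap. The kernel $K$ is constructed in Section~\ref{sec:reduction}. Its Green function is studied in Section~\ref{sec:walk}, which completes the proof of Theorem~\ref{thm:A}. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Section~\ref{sec:truncated}.

\subsubsection*{Remark on notational conventions}
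Points have coordinates $y=(y_1,y_2)$, and column $l$ is the set $\{y_1=l\}$. Distances and diameters on the lattice are taken in the sup norm. Positive constants $c,C,\nu$ may depend on $p$, $q$ and the point $t$ fixed below, and may change from line to line. We write $A\lesssim B$ for $A\le CB$.

\section{Geometry of Finite Connections}\label{sec:geometry}

\subsection{Notation and basic facts}
A \emph{graph} is a finite subgraph $G$ of $\Z^2$, with vertex set $V(G)$ and bond set $E(G)$. Isolated vertices are allowed. Let $[G]$ be the event that every component of $G$ is an open cluster. Let $W(V)$ be the probability that all vertices of $V$ are isolated, and put $W(V\mid V')=W(V\cup V')/W(V')$. Then
\begin{equation}\label{eq:weight}
\PP[G]=v^{|E(G)|}\,q^{\operatorname{cyc}(G)}\,W(V(G)),\qquad v=\frac{p}{q(1-p)},
\end{equation}
where $\operatorname{cyc}(G)$ is the number of independent cycles. Since $W(\{y\}\mid V')\ge(1-p)^4$, changing $k$ vertices and bonds of $G$ changes $\PP[G]$ by a factor of at most $C^k$. We use four more facts.

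\smallskip\noindent
\textbf{(F1)} The cluster of the origin satisfies $\PP(|\Cl(0)|\ge n)\lesssim e^{-cn}$ \cite{H}.

\smallskip\noindent
\textbf{(F2)} The function $\tau$ is a norm and $\PP(0\lra y)\le e^{-\tau(y)}$. The convex body $\K=\{t:\la t,y\ra\le\tau(y)\text{ for all }y\}$ has an analytic boundary of positive curvature. This is \cite[Theorem B]{CIV}, whose hypothesis holds for all $p<p_c$ by \cite{BD}. Thus each direction $n$ has a unique dual point $t\in\partial\K$, defined by $\la t,n\ra=\tau(n)$. This correspondence is an analytic bijection.

\smallskip\noindent
\textbf{(F3)} Given $[G]$, the configuration off $G$ is stochastically dominated by $\PP$. Revealing clusters one at a time gives two consequences. First, the probability that given vertices lie in distinct clusters, each with a prescribed increasing property, is at most the product of the individual probabilities. Second, given $[G]$, the other clusters of $k$ given vertices have total volume above $n$ with probability at most $C^ke^{-cn}$.

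\smallskip\noindent
\textbf{(F4)} For disjoint finite sets $V,V',V''$,
\[
1\le\frac{W(V\mid V'\cup V'')}{W(V\mid V')}\le\exp\Bigl\{C\sum_{y\in V,\ y'\in V''}e^{-\tau(y-y')}\Bigr\}.
\]
The lower bound is the FKG inequality. For the upper bound it suffices to take $V=\{y\}$. Condition on $V'$ being isolated and reveal the clusters of $V''$. If they miss $y$, then $y$ is isolated with probability at least $W(V\mid V'\cup V'')$. They contain $y$ with probability at most $\PP(y\lra V'')$, which is bounded both by $1-(1-p)^4$ and by the sum in the exponent.

\smallskip
Let $\cC_\alpha=\{y:|y_2|\le\alpha y_1\}$ and $\cC=\cC_4$. From now on \emph{we fix a point $t\in\partial\K$ dual to a direction in $\cC_1$}. The surcharge $\fs(y)=\tau(y)-\la t,y\ra$ is nonnegative and subadditive. It vanishes only on the ray in that direction. Reflecting this ray in the vertical axis shows that $t_1>0$. By compactness,
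\begin{equation}\label{eq:surcharge}
\fs(y)+\fs(y')\ge c\,(|y|+|y'|)\qquad\text{whenever }y+y'\notin\cC_2 .
\end{equation}

\subsection{Decomposition of finite connections}\label{sub:objects}
A \emph{face} of a graph is a component of its complement in $\R^2$. A graph \emph{surrounds} the points of its bounded faces. Two dual sites are connected if and only if no open circuit separates them.

\subsubsection*{Loops}
Suppose that $0^*$ and $x^*$ are finitely connected. Let $\fC$ be the innermost cluster surrounding $0^*$. Let $Q_0$ and $Q_x$ be the smallest squares of vertices centred at $0^*$ and $x^*$ that meet $\fC$. The union $G$ of all clusters meeting $Q_0\cup Q_x$ is called the \emph{loop} from $0^*$ to $x^*$.

Thus a graph $G$ is such a loop if and only if the following conditions hold. One component $\fC$ has $0^*$ and $x^*$ in the same bounded face. The squares $Q_0,Q_x$ defined by $\fC$ lie in $V(G)$. Every other component meets $Q_0\cup Q_x$, and surrounds neither $0^*$ nor $x^*$.

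These other components lie in the face just mentioned. A circuit in that face which surrounds $0^*$ or $x^*$ must pass through $Q_0$ or $Q_x$. So on $[G]$ the finite connection occurs and its loop is $G$. Hence
\begin{equation}\label{eq:loops}
g(x)=\sum_{G\text{ loop from }0^*\text{ to }x^*}\PP[G].
\end{equation}

\subsubsection*{Bridges, heads and tails}
A \emph{gate} $\sff=(\sff^1,\sff^2)$ is a pair of vertices with $\sff^2=\sff^1+ze_2$, where $z\in\N$ is its \emph{width}. We write $\sff\pm\cC$ for the union of the two cones $\sff^i\pm\cC$. The \emph{cap} of $\sff$ consists of the two bonds $\{\sff^i,\sff^i+e_1\}$ and the vertical segment joining their right ends.
\begin{itemize}
\item A \emph{bridge} is a graph with an entrance gate $\sfs$ and an exit gate $\sff$, possibly equal, such that $V(G)\subset(\sfs+\cC)\cap(\sff-\cC)$. It has exactly two components. One contains $\sfs^1,\sff^1$ and the other contains $\sfs^2,\sff^2$.
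\item A \emph{head} is a graph with an exit gate $\sff$ such that $V(G)\subset\sff-\cC$. One component $\fC$ contains both $\sff^1$ and $\sff^2$. The sites $0^*$ and $(\sff^1)^*$ lie in the same bounded face of the union of $\fC$ and the cap. Moreover $Q_0\subset V(G)$, and every other component meets $Q_0$ and does not surround $0^*$.
\item A \emph{tail} is a head rotated by $180^\circ$. It has an entrance gate $\sfs$ and a terminal site $x^*$.
\end{itemize}
All objects are considered up to translation, together with their marked points. Suppose that the exit gate $\sff$ of $G$ and the entrance gate of $G'$ have the same width. Then $G\circ G'$ is formed by moving the entrance of $G'$ to $\sff+e_1$ and adding the two bonds $\{\sff^i,\sff^i+e_1\}$.

The left end of an object is $Q_0$ or its entrance gate. The right end is $Q_x$ or its exit gate. A line $\{y_1=l+\frac12\}$ is a \emph{cone line} if it has the left end on its left and the right end on its right, and if for some gate $\sff$ in column $l$
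\[
V(G)\subset(\sff-\cC)\cup(\sff+e_1+\cC).
\]

\begin{lem}\label{lem:concat}
A string of bridges with matching gates concatenates to a bridge. Preceded by a head it gives a head, followed by a tail it gives a tail, and with both it gives a loop. The ways of writing an object as such a concatenation correspond bijectively to the subsets of its cone lines.
\end{lem}

\begin{proof}
The two components of a bridge leave room for a dual path from one gate to the other. This gives the statements on concatenation. Since $\cC$ is a convex cone containing $e_1$, the cone lines of $G\circ G'$ are those of $G$, those of $G'$, and the junction line.

Conversely, at most two bonds cross a cone line. In a bridge each component uses one of them, and planarity preserves their order. In a loop both bonds belong to every circuit of $\fC$ surrounding $0^*$ and $x^*$. So the other components do not cross the line, and each side of the line contains a connected part of $\fC$. A dual path from $0^*$ to $x^*$ avoiding $\fC$ passes between the two bonds. Cutting along the line therefore gives a head and a tail. Between two cone lines, this dual path keeps the two arcs of the circuit in distinct components, which form a bridge. Heads and tails are treated in the same way after adding the cap.
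\end{proof}

\subsubsection*{Free pairs}
A \emph{free pair} $G$ consists of connected graphs $\Gamma^1,\Gamma^2$, drawn in two separate copies of $\Z^2$, with marked vertices $\sfs^i,\sff^i\in\Gamma^i$. Here $\sfs^1=\sfs^2=0$ and $\sff^1_1=\sff^2_1\ge0$. We set $\PP[G]=\PP[\Gamma^1]\PP[\Gamma^2]$, and let $W$ be the product over the two copies.

The pair is \emph{left confined} if $V(\Gamma^i)\subset\sfs^i+\cC$ for both $i$, and \emph{right confined} if $V(\Gamma^i)\subset\sff^i-\cC$ for both $i$. It is a \emph{free bridge} if both hold. A line $\{y_1=l+\frac12\}$ between the marked columns is a cone line if $V(\Gamma^i)\subset(y^i-\cC)\cup(y^i+e_1+\cC)$ for some $y^1,y^2$ in column $l$. Concatenation is done in each copy. Lemma~\ref{lem:concat} holds with right confined pairs as heads, left confined pairs as tails and arbitrary pairs as loops.

\smallskip
For any object, let $\sfc(G)$ be the number of its cone lines, and let its \emph{size} $\|G\|$ be one plus the largest diameter of a component. Its \emph{displacement} is
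\[
X(G)=\begin{cases}
\sum_i(\sff^i+e_1-\sfs^i)&\text{for bridges and free pairs},\\
\sum_i(\sff^i+e_1)&\text{for heads},\\
\sum_i(x-\sfs^i)&\text{for tails},\\
2x&\text{for loops}.
\end{cases}
\]
The displacement is additive under concatenation, and $|X(G)|\lesssim\|G\|$.

\subsection{Proof of Theorem~\ref{thm:A}}
Near $t$ the curve $\partial\K$ is a graph $\lambda_1=\varphi(\lambda_2)$, with $\varphi$ analytic and $\varphi''<0$. For small $\nu>0$ let
\[
\Omega=\{\lambda\in\mathbb C^2:\ |\Re\lambda-t|<\nu,\ \Re\lambda\in\operatorname{int}\K\},\qquad
\kappa(\lambda)=\sqrt{\varphi(\lambda_2)-\lambda_1}.
\]
For $\lambda\in\Omega$ near $t$ the radicand has positive real part, and we take the principal root. For $u:\Z^2\to\R$ put $\hat u(\lambda)=\sum_xu(x)e^{2\la\lambda,x\ra}$. We say that $u$ is \emph{of square root type} at $t$ if, for some $\nu>0$:
\begin{itemize}
\item[(S1)] the series converges absolutely in $\Omega$;
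\item[(S2)] $\hat u$ continues analytically to a neighbourhood of every point $t+i\xi$ with $\xi\in[-\frac\pi2,\frac\pi2]^2\setminus\{0\}$;
\item[(S3)] $\hat u=A+B\kappa$ in $\Omega$ near $t$, with $A$ and $B$ analytic at $t$.
\end{itemize}

\begin{thm}\label{thm:sing}
The function $g$ is of square root type at $t$, and $B(t)<0$.
\end{thm}

\begin{lem}\label{lem:inversion}
A function of square root type at $t$ has an expansion of the form \eqref{eq:main}, with real analytic coefficients, uniformly for $n_x$ near the direction dual to $t$. The leading coefficient is a positive multiple of $-B(t_x)$, where $t_x$ is dual to $n_x$.
\end{lem}

Both statements are proved in Section~\ref{sec:walk}. They give \eqref{eq:main} near every direction in $\cC_1$ and hence, by lattice symmetry, near every direction. The coefficients agree on overlaps, since they are continuous and are determined by $g$ in rational directions. Theorem~\ref{thm:A} follows by compactness of $\mathbb S^1$.\qed

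\smallskip
The geometric input for Theorem~\ref{thm:sing} is the following mass gap. Its proof occupies the rest of this section.

\begin{thm}\label{thm:gap}
For every $\alpha>0$ there is $\nu>0$ such that
\[
\sum_{G:\ \|G\|=n}\PP[G]\,e^{\la t,X(G)\ra-\alpha\sfc(G)}\lesssim e^{-\nu n}.
\]
The sum may be over loops, heads, tails or free pairs. It may also be over bridges with a prescribed entrance width or a prescribed exit width, and the bound is then uniform in that width.
\end{thm}

\subsection{Cone lines of a subcritical cluster}
Call a column $l$ \emph{narrow} for a graph $\Gamma$ if $V(\Gamma)\subset(y-\cC_3)\cup(y+e_1+\cC_3)$ for some $y$ in column $l$. Enlarging $\Gamma$ can only destroy narrow columns. The next lemma is a variant of the cone point estimate of \cite{CIV}. We need a fixed cone and a prescribed set of columns, so we give a proof.

\begin{lem}\label{lem:one}
For every $\eta>0$ there are $\eps,\nu>0$ such that, uniformly in $a,b\in\Z^2$, in $n\ge|b-a|$ and in sets $S\subset[a_1,b_1)$ of at least $\eta n$ columns,
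\[
\PP\bigl(a\lra b,\ \Cl(a)\text{ has at most $\eps n$ narrow columns in }S\bigr)\lesssim e^{-\la t,b-a\ra-\nu n}.
\]
\end{lem}

\begin{proof}
We may take $n$ large. By (F1) we may also assume that $\Gamma=\Cl(a)$ has at most $Mn$ vertices, for a constant $M$.

\emph{Step 1: the total excess is small.}
Let $\ell$ be a large integer. Some translate of the grid of dual lines of mesh $\ell$ cuts at most $2Mn/\ell$ bonds of $\Gamma$. Remove these bonds. Then $\Gamma$ falls into fragments $\Gamma_j$ of diameter less than $\ell$. Choose removed bonds that join the fragments into a tree. The \emph{trunk} is the path in this tree from $a$ to $b$.

For a fragment on the trunk, let $a_j,b_j$ be the vertices where the trunk enters and leaves it, and put $\fe_j=1+\fs(b_j-a_j)$. For any other fragment, let $a_j,b_j$ realize its $\tau$-diameter, and put $\fe_j=1+\tau(b_j-a_j)$. Then
\[
\sum_j\tau(b_j-a_j)\ge\la t,b-a\ra+\sum_j\fe_j-O(n/\ell).
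\]

The points $a_j,b_j$ and the ends of the removed bonds are $O(n/\ell)$ in number. They form a set that contains $a$ and is connected under steps of length $\ell$. So the removed bonds and the pairs $(a_j,b_j)$ can be chosen in $e^{O(n\log\ell/\ell)}$ ways. Fix them. Closing the removed bonds is an injective map that changes probabilities by a factor $e^{O(n/\ell)}$. It produces distinct clusters joining $a_j$ to $b_j$, an event of probability at most $\prod_je^{-\tau(b_j-a_j)}$ by (F3). Hence, for any $\delta>0$ and $\ell=\ell(\delta)$ large, the clusters with $\sum_j\fe_j>\delta n$ have probability $\lesssim e^{-\la t,b-a\ra-\delta n/2}$. We discard them.

\emph{Step 2: most columns are good.}
Let $r=C_1\ell$, with $C_1$ a large integer. Call column $l$ \emph{good} if it contains a vertex $y\in\Gamma$ such that all vertices of $\Gamma$ at distance more than $r$ from $y$ lie in $(y+\cC_2)\cup(y-\cC_2)$.

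Suppose that $l\in S$ is not good. Take $y$ in column $l$ in a trunk fragment, and a vertex $y'$ violating the condition. The tree path from the fragment of $y$ to that of $y'$ first follows the trunk in one direction and may then leave it. Let $y''$ be a vertex of these fragments farthest from $y$, at distance $\rho>r$. If the trunk is followed forwards, subadditivity gives
\[
\fs(y''-y)+\fs(y'-y'')\le C\sum_{j\text{ on the path}}\fe_j+C\ell .
\]
The term $C\ell$ accounts for the at most three fragments that are crossed only partly. If the trunk is followed backwards, the same holds with both vectors reversed. In either case the left side is at least $c\rho$, by \eqref{eq:surcharge}.

Put a mass $\fe_j$ at the column of $a_j$. For $C_1$ large, we have shown that $[l-\rho,l+\rho]$ carries mass at least $c\rho$, with $c$ independent of $\ell$. By the Vitali covering lemma, at most $C\delta n$ columns of $S$ are not good. Choose $\delta$ with $C\delta\le\eta/2$. Then $S$ contains $m=\lfloor\eta n/(20r)\rfloor$ good columns that are at distance at least $6r$ from one another and more than $r$ from $a_1$ and $b_1$.

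\emph{Step 3: surgery.}
Let $l$ be one of these columns, with its vertex $y$. The part of $\Gamma$ in the columns $[l-r,l+r]$ lies in the box $y+[-r,r]\times[-2r,2r]$. Replace this part by the two vertical sides of the box and the horizontal segment through $y$. The graph stays connected and still contains $a$ and $b$.

We use the following elementary fact. If $y'\in y+\cC_2$ and $y'_1-y_1\ge6r$, then the box around $y'$ lies in $y+e_1+\cC_3$ and the box around $y$ lies in $y'-\cC_3$. Now operate at $k=\lceil\eps n\rceil$ of the $m$ columns. By this fact all $k$ columns become narrow. By the same fact, a column at distance more than $7r$ from all of them is narrow for the new graph only if it was narrow for $\Gamma$.

So if $\Gamma$ had at most $\eps n$ narrow columns in $S$, the new graph has at most $16rk$. Given the new graph, there are at most $2^{16rk}$ choices for the $k$ columns and then $C(r)^k$ choices for $\Gamma$. The two probabilities differ by a factor of at most $C(r)^k$. Therefore the remaining clusters with at most $\eps n$ narrow columns in $S$ have probability at most
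\[
\binom mk^{-1}C'(r)^k\,\PP(a\lra b)\le\Bigl(\frac{C'(r)\,k}{m}\Bigr)^ke^{-\la t,b-a\ra}.
\]
For small $\eps$ the first factor on the right is at most $2^{-k}$.
\end{proof}

Apply the lemma twice, the second time with $S$ replaced by the narrow columns of the first cluster in $S$. By (F3) we obtain the following. If $|b^i-a^i|\lesssim n$, and $S$ is a set of at least $\eta n$ columns lying in both intervals $[a^i_1,b^i_1)$, then
\begin{multline}\label{eq:two}
\PP\bigl(a^i\lra b^i\text{ in two distinct clusters with at most $\eps n$}\\
\text{common narrow columns in }S\bigr)\lesssim e^{-\sum_i\la t,b^i-a^i\ra-\nu n}.
\end{multline}
The same bound holds for two independent clusters.

\subsection{Proof of Theorem~\ref{thm:gap}}
Give $G$ the weight $\PP[G]e^{\la t,X\ra}$. Call a family of objects of size $n$ \emph{negligible} if its weight is exponentially small in $n$. It suffices to show that the total weight is at most $e^{o(n)}$, and that $\sfc(G)\ge\eps n$ outside a negligible family.

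The positions of the marked points contribute a polynomial factor, so we fix them. By (F1) there are constants $c_0,M$ such that the objects with $\la t,X\ra\le c_0n$, and those having a component with more than $Mn$ vertices, are negligible. We discard both kinds.

\emph{Bridges and free pairs.}
By (F3) the weight is $\lesssim\exp\{-\sum_i\fs(\sff^i-\sfs^i)\}$. One of the vectors $\sff^i-\sfs^i$ has length at least $cn$. By \eqref{eq:surcharge} we may assume that it lies in $\cC_2$. Then there are at least $cn$ columns between the gates, and \eqref{eq:two} applies.

\emph{Loops.}
Choose an integer $h\in[0,\sqrt n]$ such that at most $M\sqrt n$ bonds of $\fC$ cross the horizontal line through $0^*+he_2$. The \emph{left slit} is the dual path going from $0^*$ to $0^*+he_2$ and then horizontally to $-\infty$. The \emph{right slit}, from $x^*$ to $+\infty$, is built in the same way. Since $t_1>0$,
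\begin{equation}\label{eq:slits}
\la t,y\ra\le-t_1|y|+O(\sqrt n),\qquad \la t,y'-x\ra\ge t_1|y'-x|-O(\sqrt n)
\end{equation}
for $y$ on the left slit and $y'$ on the right slit. In particular the slits are disjoint for large $n$. Let $\fC'$ be $\fC$ without the $O(\sqrt n)$ bonds that cross them.

We claim that $\fC'$ has two distinct components $\Gamma^1,\Gamma^2$, each containing ends of bonds removed at both slits. Take a dual path in the face of $0^*$ and $x^*$ that joins the slits and meets them only at its endpoints. Prolong it along the slits to a doubly infinite simple path. The graph $\fC'$ does not cross this path. A circuit of $\fC$ surrounding the face crosses each of the two infinite parts an odd number of times. So on each side of the path the circuit has an arc from one infinite part to the other. Each of these two arcs contains a piece that goes from one slit to the other within $\fC'$. This proves the claim.

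Among the ends of removed bonds that belong to $\Gamma^i$, let $a^i$ be the leftmost one at the left slit and $b^i$ the rightmost one at the right slit. The removed bonds and these four points can be chosen in $e^{o(n)}$ ways, and we fix them. Then $\fC'$ determines $\fC$, and $\PP[\fC]\le e^{o(n)}\PP[\fC']$. On $[\fC']$, the graph $\fC'$ is the union of the clusters of the ends of the removed bonds. Also, the loops with a given $\fC$ have total probability at most $\PP[\fC]$. By (F3) and \eqref{eq:slits}, the weight is at most
\begin{equation}\label{eq:loopweight}
\exp\Bigl\{o(n)-\sum_i\bigl(\fs(b^i-a^i)+t_1|a^i|+t_1|b^i-x|\bigr)\Bigr\}\le e^{o(n)}.
\end{equation}
For any $\delta>0$, the following hold outside a negligible family.
\begin{enumerate}
\item $|a^i|\le\delta n$ and $|b^i-x|\le\delta n$, by \eqref{eq:loopweight}.
\item $x_1\ge c_1n$, with $c_1$ independent of $\delta$ once $\delta$ is small. Indeed, one of the vectors $b^i-a^i$ has length at least $cn$. By \eqref{eq:surcharge} and \eqref{eq:loopweight} we may assume that it lies in $\cC_2$.
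\item The other components of $\fC'$ have total volume at most $\delta n$. This follows from (F3), given $\Gamma^1$ and $\Gamma^2$, since these components meet a fixed set of $O(\sqrt n)$ vertices.
\item The components of $G$ other than $\fC$ have diameter at most $\delta n$. This follows from (F1) and (F3), given $[\fC]$.
\item $\Gamma^1$ and $\Gamma^2$ have at least $\eps n$ common narrow columns in $[x_1/3,2x_1/3]$, by \eqref{eq:two}.
\end{enumerate}
By (1) and the choice of $a^i,b^i$, every removed bond touching $\Gamma^1\cup\Gamma^2$ is within $2\delta n$ of $0$ or $x$. The squares $Q_0,Q_x$ have radius at most $2\delta n$. By (3) and (4), all vertices of $G$ outside $\Gamma^1\cup\Gamma^2$ are therefore within $C\delta n$ of $a^1$ or $b^1$.

Let $y\in\Gamma^1$ be the vertex in one of the columns in (5). Then $a^1\in y-\cC_3$ and $b^1\in y+e_1+\cC_3$, both at distance at least $c_1n/4$ from $y$. For small $\delta$, the balls of radius $C\delta n$ around $a^1$ and $b^1$ lie in $y-\cC_4$ and $y+e_1+\cC_4$ respectively. So every column in (5) gives a cone line of $G$.

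\emph{Heads and tails.}
For a head there is no right slit. We complete the separating path by the horizontal ray going right from $(\sff^1)^*$. This path crosses the cap exactly once. Hence $\sff^1$ and $\sff^2$ lie in distinct components $\Gamma^1,\Gamma^2$ of $\fC'$, and each of these contains an end of a removed bond. The argument for loops now applies with $b^i=\sff^i$, without the terms $|b^i-x|$, and with the exit column in place of $x_1$. Rotation by $180^\circ$ exchanges heads with tails and entrances with exits, and it preserves $X$. This gives the remaining cases.\qed

\section{Reduction to the Effective Random Walk}\label{sec:reduction}

\subsection{Factorization of the weights}
Put $\bar w(G)=v^2\PP[G]/q$ for loops and $\bar w(G)=v^2\PP[G]$ for all other objects. A concatenation adds two bonds. It creates a new cycle exactly when it joins a head to a tail. So by \eqref{eq:weight} the ratio $\bar w(G)/W(V(G))$ is multiplicative under concatenation. It remains to deal with the factor $W$.

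\begin{lem}\label{lem:factor}
There are weights $w$ and a constant $\alpha>0$ such that, for every object $G$,
\begin{equation}\label{eq:factor}
\bar w(G)=\sum_{k\ge1}\ \sum_{G=G_1\circ\dots\circ G_k}\ \prod_{j=1}^kw(G_j),\qquad 0\le w(G)\lesssim\bar w(G)e^{-\alpha\sfc(G)}.
\end{equation}
\end{lem}

\begin{proof}
Let $V_0,\dots,V_r$ be the vertex sets of the parts into which all the cone lines cut $G$. For $0\le k\le i$ put $W_{i,k}=W(V_i\mid V_{i-k}\cup\dots\cup V_{i-1})$, and put $W_{i,-1}=0$. Then $W(V(G))=\prod_iW_{i,i}$.

For $i\ge1$ the set $V_i$ lies in two forward cones. Their apexes are more than $k$ columns to the right of $V_0\cup\dots\cup V_{i-k-1}$. By (F4), $W_{i,k}$ is nondecreasing in $k$ and
\begin{equation}\label{eq:memory}
W_{i,k}/W_{i,i}\ge\exp\{-Ce^{-ck}\}.
\end{equation}
Let $m_0,\dots,m_r$ be independent random variables with $P(m_i\le k)=W_{i,k}/W_{i,i}$ for $0\le k\le i$. Say that the line between $V_{j-1}$ and $V_j$ \emph{splits} if $m_i\le i-j$ for all $i\ge j$. Define
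\[
w(G)=\bar w(G)\,P(\text{no line splits}).
\]
We have
\[
W(V(G))\prod_iP(m_i=k_i)=\prod_i(W_{i,k_i}-W_{i,k_i-1}).
\]
Once the set of splitting lines is given, each factor on the right involves only the parts between two consecutive splitting lines. Summing over the $k_i$ with a given set of splitting lines thus gives one term of the identity in \eqref{eq:factor}.

For the bound, set $Y_{r+1}=0$ and $Y_j=\max(Y_{j+1}-1,m_j)$. Line $j$ splits if and only if $Y_j=0$. By \eqref{eq:memory} the $m_j$ are dominated by i.i.d.\ variables with an exponential tail and an atom at $0$. For these variables $Y$ is a Markov chain. From any state $y\ge1$ it moves to $y-1$ with probability bounded below. For small $s>0$ it satisfies
\[
E(e^{sY_j}\mid Y_{j+1})\le e^{-s}e^{sY_{j+1}}+C.
\]
So its return time to $0$ has an exponential tail, and $P(\text{no line splits})\lesssim e^{-\alpha r}$.
\end{proof}

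M\"obius inversion of \eqref{eq:factor} gives
\begin{equation}\label{eq:mobius}
w(G)=\sum_{k\ge1}(-1)^{k-1}\sum_{G=G_1\circ\dots\circ G_k}\ \prod_{j=1}^k\bar w(G_j).
\end{equation}
We call an object a \emph{block} when it is counted with the weight $w$. By Theorem~\ref{thm:gap} and Lemma~\ref{lem:factor}, there is $\nu>0$ such that
\begin{equation}\label{eq:tails}
\sum_Gw(G)\,e^{\la\Re\lambda,X(G)\ra+\nu\|G\|}\le C\qquad\text{for }|\Re\lambda-t|<\nu,
\end{equation}
for each of the classes in Theorem~\ref{thm:gap}.

\subsection{The kernels}
We sum $w(G)e^{\la\lambda,X(G)\ra}$ over several classes of blocks. The sums are denoted as follows:
\begin{center}
\begin{tabular}{ll}
$\ba_\lambda$ & loops;\\
$\bb_\lambda(z)$, $\bff_\lambda(z)$ & heads, respectively tails, with gate of width $z$;\\
$K_\lambda(z,z')$ & bridges with entrance width $z$ and exit width $z'$;\\
$k_\lambda(j)$ & free bridges with $\sff^2_2-\sff^1_2=j$.
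\end{tabular}
\end{center}
By \eqref{eq:tails} all of these are analytic for $|\Re\lambda-t|<\nu$. In that region $\bb_\lambda$, $\bff_\lambda$ and $k_\lambda$ decay exponentially. Exchanging the two copies of $\Z^2$ shows that $k_\lambda(-j)=k_\lambda(j)$.

Let $R_\lambda=\sum_{n\ge0}K_\lambda^n$. By \eqref{eq:factor}, $R_\lambda-1$ is the sum of $\bar w(G)e^{\la\lambda,X\ra}$ over bridges. For $\lambda\in\Omega$, fact (F3) bounds the norm of $K_\lambda^n$ on $\ell^\infty(\N)$ by
\begin{equation}\label{eq:columns}
v^2\sum_{l\ge n-1}\Bigl(\sum_{y:\ y_1=l}\PP(0\lra y)\,e^{\la\Re\lambda,y+e_1\ra}\Bigr)^2 .
\end{equation}
This is exponentially small in $n$, by (F2). So $R_\lambda=(1-K_\lambda)^{-1}$ on $\ell^\infty(\N)$. By \eqref{eq:loops} and Lemmas~\ref{lem:concat} and~\ref{lem:factor}, $g$ satisfies (S1) and
\begin{equation}\label{eq:renewal}
\hat g(\lambda)=qv^{-2}\bigl(\ba_\lambda+\la\bb_\lambda,R_\lambda\bff_\lambda\ra\bigr),\qquad\lambda\in\Omega .
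\end{equation}

\begin{lem}\label{lem:far}
For some $\nu>0$, uniformly in $|\Re\lambda-t|<\nu$ and $z,z'\in\N$,
\[
|K_\lambda(z,z')-k_\lambda(z'-z)|\lesssim e^{-\nu(z+z')}.
\]
\end{lem}

\begin{proof}
Let $\eps>0$ be small. A bridge satisfies $|z'-z|\le2\|G\|$. So by \eqref{eq:tails}, blocks of size greater than $\eps z$ contribute $\lesssim e^{-c(z+z')}$ to either kernel.

In a bridge of size $n\le\eps z$ the two components are at distance at least $z/2$. Neither of them can meet the cones based on the other. Such bridges therefore correspond bijectively to free bridges of size $n$, with the same cone lines.

Compare the two versions of \eqref{eq:mobius}. There are at most $2^n$ terms. By (F4), corresponding terms agree up to a factor $1+O(n^4e^{-cz})$. By FKG, each free term is at most the free weight $\bar w(G)$. Finally, the free bridges of size $n$ satisfy $\sum\bar w(G)|e^{\la\lambda,X\ra}|\le C^n$. So the total difference is $\lesssim C^{\eps z}e^{-cz}$, with $c$ and $C$ independent of $\eps$. It arises only when $z'\le2z$. Taking $\eps$ small proves the lemma.
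\end{proof}

\section{Effective Random Walk on the Half-Line}\label{sec:walk}

\subsection{The free walk}
Let $F(\lambda,\theta)=\sum_jk_\lambda(j)e^{ij\theta}$. This function is even in $\theta$. It is analytic when $\Re\lambda$ is near $t$ and $\Im\theta$ is near $0$.

\begin{lem}\label{lem:free}
For real $\lambda$ near $t$, we have $F(\lambda,0)<1$ in the interior of $\K$ and $F(\lambda,0)=1$ on $\partial\K$. If $\xi\in[-\frac\pi2,\frac\pi2]^2$, $\theta\in[-\pi,\pi]$ and $F(t+i\xi,\theta)=1$, then $\xi=0$ and $\theta=0$.
\end{lem}

\begin{proof}
For real $\lambda$, the sum of $\bar w(G)e^{\la\lambda,X\ra}$ over all free pairs is \eqref{eq:columns} with $n=1$. It is finite in the interior of $\K$. By the definition of $\tau$, it is infinite when $\lambda$ is near $t$ and outside $\K$. By \eqref{eq:factor} this sum equals
\[
\ba^\circ+\bb^\circ\Bigl(\sum_{n\ge0}F(\lambda,0)^n\Bigr)\bff^\circ .
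\]
Here $\ba^\circ,\bb^\circ,\bff^\circ$ are the sums over arbitrary, right confined and left confined free blocks. They are positive, and they are finite by \eqref{eq:tails}. The first statement follows by continuity.

For a free bridge write $\sff^i+e_1=(L,\Delta^i)$. If $F(t+i\xi,\theta)=1$, then
\[
2\xi_1L+(\xi_2-\theta)\Delta^1+(\xi_2+\theta)\Delta^2\in2\pi\Z
\]
for every free bridge with $w>0$. By \eqref{eq:factor} the same then holds for every free bridge. There are free bridges with $(L,\Delta^1,\Delta^2)$ equal to $(1,0,0)$, $(3,1,0)$ and $(3,0,1)$. Hence $\xi\in\pi\Z^2$, so $\xi=0$ and then $\theta=0$.
\end{proof}

In particular, $k_t$ is the step distribution of a symmetric irreducible random walk on $\Z$ with exponential tails.

\subsection{An a priori bound}
The next lemma is where the avoidance of the two strands enters.

\begin{lem}\label{lem:apriori}
Uniformly in $z,z'\in\N$, we have $R_t(z,z')\lesssim\min(z,z')$.
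\end{lem}

\begin{proof}
Fix gates $\sfs,\sff$ of widths $z,z'$. Condition on the lower component of a bridge between them. The upper component contains a path from $\sfs^2$ to $\sff^2$ that avoids the lower one and stays between the gate columns. The existence of such an open path is an increasing event. So by (F3) the sum of $\PP[G]$ over these bridges is at most the probability of the following event for two independent configurations: there are disjoint paths from $\sfs^i$ to $\sff^i$, between the gate columns, with the $i$-th path open in the $i$-th configuration.

On this event the clusters of $\sfs^1$ and $\sfs^2$ form a free pair. At each of its cone lines, each path has to use the only bond of its cluster that crosses the line. By planarity the second bond lies above the first. Now sum over $\sff$ and decompose the free pair into blocks. This gives
\[
R_t(z,z')\le1+\ba^\circ+\sum_{j,j'}\bb^\circ(j)\,R^+(z+j,z'-j')\,\bff^\circ(j').
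\]
Here $\bb^\circ(j)$ and $\bff^\circ(j)$ are the parts of $\bb^\circ$ and $\bff^\circ$ with $\sff^2_2-\sff^1_2=j$, and they decay exponentially. The function $R^+$ is the Green function of the walk $k_t$ killed on leaving $\N$, extended by zero. It is symmetric, and
\[
R^+(z,z')\le R^+(z',z')\le\frac1\pi\int_{-\pi}^{\pi}\frac{1-\cos z'\theta}{1-F(t,\theta)}\,d\theta\lesssim z'.
\]
The middle inequality holds because the integral expression is the expected number of visits to $z'$ before hitting $0$, for the walk started at $z'$ \cite{Sp}. The lemma follows.
\end{proof}

\subsection{The Green function at the threshold}
For $z,z'\in\N$ put
\[
D_\lambda(z,z')=k_\lambda(z'-z)-k_\lambda(z'+z),\qquad J_\lambda=K_\lambda-D_\lambda .
\]
By Lemma~\ref{lem:far}, $|J_\lambda(z,z')|\lesssim e^{-\nu(z+z')}$. Fix a small $\gamma\in(0,\nu)$. Let $E_\pm$ be the space of functions on $\N$ with finite norm $\sup_z|f(z)|e^{\pm\gamma z}$. Then $J_\lambda:E_-\to E_+$ is bounded and analytic in $\lambda$. Any kernel bounded by $Ce^{\gamma(z+z')/2}$ maps $E_+$ to $E_-$.

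\begin{prop}\label{prop:green}
For every small $\gamma>0$, the operator $R_\lambda:E_+\to E_-$ satisfies \emph{(S2)} and \emph{(S3)} with operator valued $A$ and $B$. Moreover, $B(t)$ has kernel $-c\,H(z)H^*(z')$, where $c>0$ and the functions $H,H^*$ are strictly positive.
\end{prop}

\begin{proof}
\emph{Step 1: the method of images.}
The operator $D_\lambda$ is convolution with $k_\lambda$ acting on odd functions. So for $\lambda\in\Omega$ the operator $1-D_\lambda$ is invertible on $\ell^\infty(\N)$, and its inverse is
\[
R^D_\lambda(z,z')=\mathsf r_\lambda(z'-z)-\mathsf r_\lambda(z'+z),\qquad
\mathsf r_\lambda(j)=\frac1{2\pi}\int_{-\pi}^\pi\frac{e^{i|j|\theta}\,d\theta}{1-F(\lambda,\theta)}.
\]
By Lemma~\ref{lem:free}, $R^D_\lambda$ satisfies (S2).

Near $(t,0)$ the function $1-F$ is analytic in $(\lambda,\theta^2)$, with a positive derivative in $\theta^2$. Hence
\[
1-F(\lambda,\theta)=\frac{\theta^2+\zeta(\lambda)}{U(\lambda,\theta^2)},\qquad U(t,0)>0,
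\]
with $U$ and $\zeta$ analytic. The function $\zeta$ vanishes on $\lambda_1=\varphi(\lambda_2)$ by Lemma~\ref{lem:free}. Also $\partial_{\lambda_1}F(t,0)>0$, since $X_1>0$ for free bridges. So $\zeta=Z^2\kappa^2$ with $Z$ analytic and $Z(t)>0$.

Move the contour to a line $\Im\theta=\text{const}>0$ close to the real axis. For $\lambda\in\Omega$ near $t$ the only pole crossed is $\theta=iZ\kappa$. Therefore
\[
R^D_\lambda(z,z')=U(\lambda,-\zeta)\,\frac{e^{-Z\kappa|z-z'|}-e^{-Z\kappa(z+z')}}{2Z\kappa}+\tilde R_\lambda(z,z'),
\]
where $\tilde R_\lambda$ is uniformly bounded and analytic at $t$. As a function of $Z\kappa$, the fraction is entire and bounded by $(z+z')e^{|Z\kappa|(z+z')}$. Its expansion begins with $\min(z,z')-Z\kappa\,zz'$. Separating even and odd powers of $\kappa$, we get
\begin{equation}\label{eq:RD}
R^D_\lambda=A^D(\lambda)+\kappa B^D(\lambda),\qquad B^D(t)=-c\,h\otimes h,\quad h(z)=z,
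\end{equation}
with $A^D,B^D:E_+\to E_-$ analytic at $t$ and $c>0$.

\emph{Step 2: the perturbation.}
For $\lambda\in\Omega$ the resolvent identity reads $R-R^D=R^DJR=RJR^D$. It gives
\begin{equation}\label{eq:resolvent}
(1-J_\lambda R^D_\lambda)^{-1}=1+J_\lambda R_\lambda\ \text{ on }E_+,\qquad R_\lambda=R^D_\lambda(1-J_\lambda R_\lambda^D)^{-1}.
\end{equation}
Let $\xi\in[-\frac\pi2,\frac\pi2]^2$ and $\lambda=t+i\xi-se_1$ with $s\downarrow0$. Then $|R_\lambda(z,z')|\le R_t(z,z')$. By Lemma~\ref{lem:apriori} the inverses in \eqref{eq:resolvent} stay bounded. By Step~1 the operators $1-J_\lambda R^D_\lambda$ converge in norm. Their limit is therefore invertible.

For $\xi\ne0$ this proves (S2). For $\xi=0$ it shows that
\[
\mathcal R(\lambda,\kappa)=(A^D+\kappa B^D)\bigl(1-J_\lambda(A^D+\kappa B^D)\bigr)^{-1}
\]
is analytic near $(t,0)$ when $\lambda$ and $\kappa$ are treated as independent variables. Separating even and odd powers of $\kappa$ gives (S3). By monotone convergence, $\mathcal R(t,0)=R_t$. Differentiating in $\kappa$,
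\[
B(t)=(1+R_tJ_t)B^D(t)(1+J_tR_t)=-c\,H\otimes H^*,
\]
where $H=(1+R_tJ_t)h$ and $H^*=h(1+J_tR_t)$.

\emph{Step 3: positivity.}
By Lemma~\ref{lem:apriori}, $H(z)=z+O(1)$ and $H^*(z)=z+O(1)$. Next,
\[
R_{t-se_1}(z,z')=R_t(z,z')-c\sqrt s\,H(z)H^*(z')+O(s),
\]
and the left side is at most $R_t(z,z')$. So $H(z)H^*(z')\ge0$ for all $z,z'$. Both functions are positive for large arguments, hence both are nonnegative.

Since $k_t$ is a symmetric probability distribution, $D_th=h$. Together with $(1-K_t)R_t=1$ this gives
\[
(1-K_t)H=(1-D_t-J_t)h+J_th=0.
\]
In the same way, $H^*K_t=H^*$. There are bridges from every width to the neighbouring widths, so the nonnegative kernel $K_t$ is irreducible. It follows that $H$ and $H^*$ are strictly positive.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sing}}
Insert Proposition~\ref{prop:green} into \eqref{eq:renewal}. The coefficient of $\kappa$ at $t$ is a positive multiple of $-\la\bb_t,H\ra\la H^*,\bff_t\ra$. It is negative because $\bb_t$ and $\bff_t$ are nonnegative and not identically zero.\qed

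\subsection{Proof of Lemma~\ref{lem:inversion}}
The function $\hat u$ has period $i\pi$ in each variable. For $\Re\lambda_2$ near $t_2$,
\[
u_N(\lambda_2):=\sum_{x_2}u(N,x_2)e^{2\lambda_2x_2}=\frac1{i\pi}\int\hat u(\lambda)e^{-2N\lambda_1}\,d\lambda_1 ,
\]
where the integral is over a vertical segment of length $\pi$ with $\lambda\in\Omega$.

By (S2), (S3) and compactness, there are $\eps,\delta>0$ with the following property. For $|\lambda_2-t_2|\le2\delta$ we have $\Re\varphi(\lambda_2)\le t_1+\eps/2$, and the segment can be moved to $\Re\lambda_1=t_1+\eps$, except that it wraps around the cut $\varphi(\lambda_2)+\R_+$. The jump of $\kappa$ across the cut gives
\[
u_N(\lambda_2)=-\frac2\pi\,e^{-2N\varphi(\lambda_2)}\int_0^{\eps/2}B(\varphi(\lambda_2)+s,\lambda_2)\sqrt s\,e^{-2Ns}\,ds+O\bigl(e^{-2N(\Re\varphi(\lambda_2)+\eps/2)}\bigr).
\]
Expanding $B$ in powers of $s$, we obtain, for every $m$,
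\begin{equation}\label{eq:watson}
u_N(\lambda_2)=e^{-2N\varphi(\lambda_2)}N^{-3/2}\Bigl(\sum_{k<m}d_k(\lambda_2)N^{-k}+O(N^{-m})\Bigr).
\end{equation}
The functions $d_k$ are analytic, and $d_0(\lambda_2)=-(8\pi)^{-1/2}B(\varphi(\lambda_2),\lambda_2)$.

Suppose instead that $\delta\le|\Im\lambda_2|\le\pi/2$ and $\Re\lambda_2$ is close enough to $t_2$. Then by (S2) the segment can be moved to $\Re\lambda_1=t_1+\eps'$ for some $\eps'>0$. So $u_N(\lambda_2)=O(e^{-2N(t_1+\eps')})$.

Now let $x=(N,x_2)$ be such that its dual point $t_x=(\varphi(s_x),s_x)$ is close to $t$. We have
\[
u(x)=\frac1\pi\int_{-\pi/2}^{\pi/2}u_N(s_x+i\xi)\,e^{-2(s_x+i\xi)x_2}\,d\xi .
\]
The range $|\xi|\ge\delta$ contributes $O(e^{-2\tau(x)-cN})$. In the remaining range we use \eqref{eq:watson}. Duality means that $\varphi'(s_x)=-x_2/N$ and $N\varphi(s_x)+s_xx_2=\tau(x)$. The exponential factor is therefore
\[
\exp\bigl\{-2\tau(x)-2N\bigl(\varphi(s_x+i\xi)-\varphi(s_x)-i\xi\varphi'(s_x)\bigr)\bigr\}.
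\]
Since $\varphi''<0$, its modulus is at most $e^{-2\tau(x)-cN\xi^2}$ for small $\delta$.

Laplace's method gives a further factor $N^{-1/2}$ times an asymptotic series in $1/N$, uniformly in $s_x$. The coefficients are polynomials in $|\varphi''(s_x)|^{-1/2}$ and the derivatives of $\varphi$ and the $d_k$ at $s_x$. The first coefficient is $d_0(s_x)\,(\pi|\varphi''(s_x)|)^{-1/2}$. Finally, $s_x$ and $N/|x|$ are analytic functions of $n_x$.\qed

\section{Truncated Two-Point Functions}\label{sec:truncated}

\subsection{Proof of Theorem~\ref{thm:B}}
Let $q=1$. Call a $\lambda$-dependent scalar, vector or kernel on $\N$ \emph{localized} if it is analytic for $\Re\lambda$ near $t$ and is there uniformly bounded, with exponential decay in all its arguments. By Proposition~\ref{prop:green}, a function $u$ is of square root type as soon as
\begin{equation}\label{eq:form}
\hat u=\ba'+\la\bb',R\bff\ra+\la\bb,R\bff'\ra+\la\bb,R\,\Pi R\bff\ra
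\end{equation}
holds in $\Omega$, with absolute convergence and with $\ba',\bb',\bff',\Pi$ localized.

Let $\cD_y$ be the dual cluster of $y^*$. For disjoint finite sets $D,D'$ joined by $k$ dual bonds, independence gives
\[
\PP(\cD_0=D)\,\PP(\cD_x=D')=p^k\,\PP(\cD_0=D,\ \cD_x=D').
\]
The covariance in \eqref{eq:T} is also the covariance of the events that $\cD_0$ and $\cD_x$ are finite. Expanding it over $D,D'$, we find $\cT=2g+\mathcal A-\mathcal O$, where
\begin{align*}
\mathcal A(x)&=\EE\bigl[1-p^{k};\ \cD_0\text{ and }\cD_x\text{ are finite and distinct}\bigr],\\
\mathcal O(x)&=\PP\otimes\PP\bigl(\cD_0\text{ and }\cD'_x\text{ are finite and intersect}\bigr).
\end{align*}
Here $k$ is the number of dual bonds joining $\cD_0$ to $\cD_x$, and the prime refers to an independent copy.

We show that $\mathcal A$ and $\mathcal O$ have the form \eqref{eq:form}. The expansion of $\cT$ then follows from Lemma~\ref{lem:inversion}, as in the proof of Theorem~\ref{thm:A}. Its leading coefficient is positive because $\cT\ge g$.

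\subsubsection*{Adjacent clusters}
Divide $1-p^k$ equally among the $k$ open bonds that separate $\cD_0$ from $\cD_x$, and close the chosen bond $e$. We obtain a finite connection, with some loop $G$, which is destroyed by opening $e$.

After $e$ is opened, every circuit separating $0^*$ from $x^*$ consists of $e$ and a path in one cluster. If this cluster is not $\fC$, the circuit lies in the face of $0^*$ and $x^*$ and surrounds one of them. It then passes through $Q_0$ or $Q_x$. So in all cases the circuit lies in $G\cup e$. Hence
\[
\mathcal A(x)=\sum_G\PP[G]\,\Xi(G),\qquad\Xi(G)=\frac p{1-p}\sum_e\frac{1-p^{k(e)}}{k(e)}.
\]
The second sum is over the bonds $e$, with both ends in $G$, for which $0^*$ and $x^*$ lie in different faces of $G\cup e$. The number $k(e)$ counts the bonds lying between these two faces.

Decompose $G$ into blocks. Both ends of $e$ lie in one block $G_j$. The face of $0^*$ does not pass the exit of $G_j$, and the face of $x^*$ does not pass its entrance. So whether $e$ is counted, and the value of $k(e)$, depend on $G_j$ and $e$ only. Thus $\Xi(G)=\sum_j\Xi(G_j)$, with $0\le\Xi(G_j)\lesssim\|G_j\|^2$.

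For a bridge, $e$ is counted exactly when it joins the two components. This forces both gate widths to be $\lesssim\|G_j\|$. By \eqref{eq:tails}, the sums of $w\,\Xi\,e^{\la\lambda,X\ra}$ over loops, heads, tails and bridges are all localized. This is \eqref{eq:form}.

\subsubsection*{Overlapping clusters}
Summing over a point $y^*$ of the intersection, we have
\[
\mathcal O(x)=\sum_y\sum_{G,G'}\PP[G]\,\PP[G']\,\Phi,\qquad
\Phi=\EE\otimes\EE\bigl(|\cD_0\cap\cD'_x|^{-1}\bigm|[G]\times[G']\bigr)\in[0,1].
\]
Here $G$ is a loop from $0^*$ to $y^*$, and $G'$ is a loop from $y^*$ to $x^*$. Expand both into strings of blocks. Let $r$ be the sum of the sizes of the last block of $G$ and the first block of $G'$.

The cluster $\cD_0$ lies to the left of column $y_1+r$, and $\cD_x'$ lies to the right of column $y_1-r$. Because of the cones, their intersection lies in a box $\Lambda$ of radius $Cr$ around $y$.

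For $m\ge0$, let $\mathcal G_m$ be the following pair of strings. The first is the shortest final substring of $G$ whose entrance column is at most $y_1-m$. The second is the shortest initial substring of $G'$ whose exit column is greater than $y_1+m$. If there is no such substring, we take the whole string.

Suppose that two pairs of strings have the same $\mathcal G_m$. Given a loop, the bonds not touching it are independent. We couple them to agree in the columns covered by $\mathcal G_m$. A site of $\Lambda$ belongs to $\cD_0$ if and only if it lies in the same face of $G$ as $y^*$, and no circuit off $G$ separates it from $y^*$. For $m\ge Cr$ the first condition is determined by $\mathcal G_m$. The second can differ in the two configurations only if a circuit off the loop surrounds a site of $\Lambda$ and has diameter at least $m-Cr$. The same applies to $\cD'_x$. By (F1), the two values of $\Phi$ differ by $\lesssim r^2e^{-c(m-Cr)}$.

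For each possible value of $\mathcal G_m$, up to translation, fix one pair of strings that has this value. Let $\Phi_m$ be the value of $\Phi$ at that pair, and put $\Phi_{-1}=0$. Then $\Phi=\sum_{m\ge0}(\Phi_m-\Phi_{m-1})$, and this sum is finite. Its $m$-th term is a function of $\mathcal G_m$. Interpolating the last estimate with the trivial bound $1$, we find that for every $\delta>0$ there is $c(\delta)>0$ with
\begin{equation}\label{eq:telescope}
|\Phi_m-\Phi_{m-1}|\lesssim e^{\delta r-c(\delta)m}.
\end{equation}

Each string in $\mathcal G_m$ consists of at most two extreme blocks and a chain of bridges covering at most $m$ columns. By the cone condition, the sizes of these bridges add up to $O(m)$. By (F3) and \eqref{eq:surcharge}, such chains with one gate width prescribed have total weight $\lesssim(m+1)^3$ at $\lambda=t$. Let $|\mathcal G_m|$ be the sum of the sizes of all the blocks in $\mathcal G_m$. Sum over the blocks successively, starting from $y$, and use \eqref{eq:tails} for the extreme ones. For small $\delta$ and $\nu'$ we get
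\[
\sum_{\mathcal G_m}\Bigl(\prod_{\text{blocks}}w\,e^{\la t,X\ra}\Bigr)e^{\delta r+\nu'|\mathcal G_m|}\lesssim(m+1)^6e^{C\nu'm}.
\]
Fix $\delta$, and then $\nu'$ with $C\nu'<c(\delta)$. The displacement and the gate widths of $\mathcal G_m$ are $\lesssim|\mathcal G_m|$. So by \eqref{eq:telescope}, the sum over $m$ and $\mathcal G_m$ of $(\Phi_m-\Phi_{m-1})\prod w\,e^{\la\lambda,X\ra}$ is localized.

If the first string of $\mathcal G_m$ is not all of $G$, the rest of $G$ is an arbitrary head followed by arbitrary bridges. It contributes $\bb R$. Likewise the rest of $G'$, if there is any, contributes $R\bff$. The four cases give the four terms of \eqref{eq:form}.\qed

\subsection{Proof of Theorem~\ref{thm:C}}
Put $\eps=1-p^*$. In this subsection $O(\cdot)$ refers to $\eps\to0$ with $q$ fixed. The Potts measure $\mu$ lives on the dual lattice, which we identify with $\Z^2$. A bond is \emph{broken} if its two spins differ, and each broken bond carries a factor $\eps$.

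\subsubsection*{The surface tension}
We have $p\le q\eps$ and $p/(p+q(1-p))=\eps$. Follow a self-avoiding path from $0$ in the direct lattice, and condition on its first steps being open. The next bond is open with probability $\eps+(p-\eps)\pi'$, where $\pi'$ is the conditional probability that its ends are connected without it. By comparison with Bernoulli percolation, $\pi'\le3p$.

Call a step a \emph{record} if it enters a column to the right of all those visited before. For a record, the connection needs two further open bonds, so $\pi'\le9p^2$. Thus a record has conditional probability at most $\eps(1+O(\eps^2))$, and any other step at most $\eps(1+O(\eps))$.

A path stopped on reaching column $N$ has $N$ records. Each is preceded by an excursion, possibly empty, that ends in the column where it started. An excursion of length one is vertical. Summing over the excursions gives
\begin{equation}\label{eq:tension}
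e^{-\tau(e_1)}\le\eps\bigl(1+2\eps+O(\eps^2)\bigr).
\end{equation}

\subsubsection*{A trial function}
Consider the window $\{0\}\times[-5,13]$. Let $I$ range over the vertical intervals in the window that have $|I|\in\{1,2,3\}$ sites and whose lowest site has height in $\{1,\dots,6\}$. Let $\chi_I$ be the indicator that the broken bonds of the window are exactly the two bonds bounding $I$. These events are disjoint. We claim that
\begin{equation}\label{eq:chi}
\mu(\chi_I)=(q-1)\eps^{2|I|+2}\bigl(1+O(\eps^2)\bigr).
\end{equation}

By the convergent low temperature contour expansion, it suffices to list the finite perturbations of $\sigma\equiv1$ that satisfy $\chi_I=1$ and have at most $2|I|+3$ broken bonds. Every row and every column containing a spin other than $1$ contains at least two broken bonds. The parts of the window above and below $I$ are monochromatic and have at least five sites each, so they have colour $1$. Then $I$ has a single colour different from $1$. Any further spin different from $1$ would occupy a new row or a new column, at a cost of two more broken bonds. This proves \eqref{eq:chi}.

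Let $(h_1,h_2,h_3)=(4,2,1)$ and
\[
f=\sum_Ih_{|I|}\,(q-1)^{-1/2}\eps^{-|I|-1}\chi_I .
\]
Let $f_N$ be the translate of $f$ by $Ne_1$, and put $\mathcal K(N)=\Cov_\mu(f,f_N)$. By \eqref{eq:chi}, $\mu(f)=O(\eps^2)$ and $\mathcal K(0)=126+O(\eps^2)$.

To bound $\mu(ff_1)$ from below, we prescribe the spins in a fixed box. They differ from $1$ only on an interval $I$ in column $0$ and an interval $I'$ in column $1$. Such a pattern with $k$ broken bonds has probability $\eps^k(1-O(\eps^4))$. We keep three kinds of patterns.
\begin{itemize}
\item $I'=I$, with one colour. There are $2|I|+4$ broken bonds. These patterns contribute $6(16+4+1)\eps^2=126\eps^2$.
\item $I'=I$ is a single site, with two different colours. There are $7$ broken bonds. These patterns contribute $6\cdot16\,(q-2)\eps^3\ge288\eps^3$.
\item One interval is the other with one site added, with one colour. There are $|I|+|I'|+5$ broken bonds. For each of the size pairs $\{1,2\}$ and $\{2,3\}$ there are $22$ ordered pairs $(I,I')$. These patterns contribute $22(8+2)\eps^3=220\eps^3$.
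\end{itemize}
Since $508/126>4$, we conclude from \eqref{eq:tension} that for small $\eps$
\[
\frac{\mathcal K(1)}{\mathcal K(0)}\ge\eps^2\Bigl(1+\frac{508}{126}\,\eps-O(\eps^2)\Bigr)>e^{-2\tau(e_1)}.
\]

The measure $\mu$ is reflection positive with respect to the columns and to the lines midway between them \cite[Chapter 10]{FV}. So the matrices $(\mathcal K(i+j))_{i,j\ge0}$ and $(\mathcal K(i+j+1))_{i,j\ge0}$ are positive semidefinite. It follows that $\mathcal K$ is log-convex. Hence, for some $\delta>0$,
\begin{equation}\label{eq:lower}
\mathcal K(N)\ge\mathcal K(0)\bigl(\mathcal K(1)/\mathcal K(0)\bigr)^N\ge\mathcal K(0)\,e^{-(2\tau(e_1)-\delta)N}.
\end{equation}

\subsubsection*{Domination by the two-point function}
This last step follows an idea of Simon \cite{Si} and Newman \cite{N}. Let $\omega_e$ be the state of the dual bond $e$. The function $f$ is a multilinear polynomial in the indicators that the bonds of the window are unbroken. In the Edwards--Sokal coupling, given $\sigma$, the unbroken bonds are open independently with probability $p^*$ and the broken bonds are closed.

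Replace each indicator in $f$ by $\omega_e/p^*$ to obtain $\tilde f$. Then $\mathcal K(N)=\Cov(\tilde f,\tilde f_N)$ for $N\ge1$. For large $C$ both functions $C\sum_e\omega_e\pm\tilde f$ are increasing, where the sum is over the window. By FKG,
\[
\mathcal K(N)\le C^2\sum_{e,e'}\Cov(\omega_e,\omega_{e'+Ne_1}).
\]

For bounded increasing $Y$ and $Y'$, conditioning on $\omega_e$ and using FKG gives
\[
\Cov(Y,Y')\ge\bigl(\EE(Y\mid\omega_e=1)-\EE(Y\mid\omega_e=0)\bigr)\Cov(\omega_e,Y').
\]
For $Y=\mathbf 1_{0^*\lra\infty}$ the bracket is positive, because every bond is pivotal with positive probability. Use this inequality once at each end. We obtain
\[
\mathcal K(N)\lesssim\Cov\bigl(\mathbf 1_{0^*\lra\infty},\mathbf 1_{(Ne_1)^*\lra\infty}\bigr)\le\cT(Ne_1),
\]
with a constant independent of $N$. Together with \eqref{eq:lower}, this proves the theorem.\qed

\end{document}
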